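\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of simultaneous non-vanishing for Dirichlet $L$-functions}
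\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zacharias proved that, for any characters $\omega_1,\omega_2$ modulo a large prime $q$, the values $L(\chi,\frac12)$, $L(\chi\omega_1,\frac12)$ and $L(\chi\omega_2,\frac12)$ all have size at least $1/\log q$ for a positive proportion of $\chi$. We give a short proof without automorphic forms. The cubic moment is evaluated, with a slightly better error term, by applying Poisson summation to a well chosen subset of its three variables. In the range that previously required amplification, this leaves an elementary bilinear sum. We also prove the necessary fourth moment bound directly. A final section treats the analogue for cusp forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

It is conjectured that $L(\chi,\frac12)\ne0$ for every Dirichlet character $\chi$. For a large prime modulus $q$, mollification establishes this for a fixed proportion of the characters, for instance one third in the work of Iwaniec and Sarnak \cite{IS} and three eighths in that of Khan and Ngo \cite{KN}. Such proportions are too small to show by counting that three twists are non-zero together.

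Michel and VanderKam \cite{MV} obtained a triple non-vanishing result for modular forms, and Zacharias \cite{Z1} did so for Dirichlet characters by comparing a cubic moment with a fourth moment. More recently, Fouvry, Kowalski, Michel and Sawin \cite{FKMS} studied the cubic moments attached to $(\chi^a,\chi^b,\chi^c)$. They also record an unpublished evaluation of the untwisted cubic moment by Petrow. Under GRH, Bui, Florea and Milinovich \cite{BFM} obtain a positive proportion for four twists.

This paper gives a simpler proof of the theorem of Zacharias. Throughout, $q$ is a large prime and $\E_\chi=\frac1{q-1}\sum_{\chi\,(\mathrm{mod}\,q)}$. A star means that we omit those $\chi$ for which one of the characters involved is trivial. The two cubic moments are
\begin{align*}
\mathscr T^3(\omega_1,\omega_2,\ell;q)&=\E^*_\chi\,L(\chi,\half)L(\chi\omega_1,\half)L(\chi\omega_2,\half)\chi(\ell),\\
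\mathscr T^3(f,\ell;q)&=\E^*_\chi\,L(f\otimes\chi,\half)L(\chi,\half)\chi(\ell).
\end{align*}
Here $f$ is a primitive cusp form with trivial nebentypus which satisfies the Ramanujan--Petersson conjecture at every place. The main theorem and its cuspidal companion are as follows \cite[Theorems 1.1 and 1.2]{Z1}.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $c_1>0$ such that, for every sufficiently large prime $q$ and all characters $\omega_1,\omega_2$ modulo $q$, at least $c_1(q-1)$ characters $\chi$ modulo $q$ satisfy
\[
|L(\chi,\half)|,\ |L(\chi\omega_1,\half)|,\ |L(\chi\omega_2,\half)|\ \ge\ \frac1{\log q}.
\]
\end{theorem}

\begin{theorem}\label{maincusp}
There is an effectively computable absolute constant $c_2>0$ such that, if $f$ has level $1$ and $q$ is large in terms of $f$, at least $c_2(q-1)$ characters $\chi$ modulo $q$ satisfy $|L(f\otimes\chi,\frac12)|\ge(\log q)^{-2}$ and $|L(\chi,\frac12)|\ge(\log q)^{-1}$.
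\end{theorem}

Both rest on the following asymptotic formulas.

\begin{theorem}\label{cubic}
Let $1\le\ell\le q^{9/10}$, let $\omega_1,\omega_2$ be any characters modulo $q$, and let $f$ have level $1$ or $q$. For every $\eps>0$,
\begin{align}
\mathscr T^3(\omega_1,\omega_2,\ell;q)&=\delta_{\ell=1}+O(q^{-1/62+\eps}),\label{cubicD}\\
\mathscr T^3(f,\ell;q)&=\delta_{\ell=1}+O(q^{-1/52+\eps}).\label{cubicf}
\end{align}
The first implied constant depends on $\eps$ alone. For each $\eps$, the second is at most polynomial in the weight or spectral parameter of $f$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{Z1} the exponents are $1/64$ and $1/52$. Some restriction on $\ell$ is necessary, since the moments are periodic in $\ell$. The proofs in \cite{Z1} assume $\ell\le q^{15/64}$ and $\ell\le q^{3/13}$ respectively.
\end{remark}

\subsection{The mollification method}
Fix a smooth function $F:\R\to[0,1]$ supported in $[-1,1]$ with $F(0)=1$. For $0<\lambda\le1/100$, put
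\[
\mathbf x(\ell)=\mu(\ell)F\Big(\frac{\log\ell}{\lambda\log q}\Big),\qquad
\cM(\chi)=\sum_{\ell\ge1}\frac{\mathbf x(\ell)\chi(\ell)}{\sqrt\ell},\qquad
Z(\chi)=L(\chi,\half)\cM(\chi).
\]
We write $\|Z\|_p=(\E^*_\chi|Z(\chi)|^p)^{1/p}$. Orthogonality gives $\|\cM\|_2^2\ll\log q$.

\begin{proposition}\label{fourth}
If $\lambda$ is a sufficiently small absolute constant, then $\|Z\|_4^4\le C$ for an effectively computable absolute constant $C$.
\end{proposition}

The following deduction is that of \cite{Z1}.

\begin{proof}[Proof of Theorem \ref{main}]
Opening the mollifiers and using \eqref{cubicD}, we find
\[
\E_\chi^*\,Z(\chi)Z(\chi\omega_1)Z(\chi\omega_2)=1+O(q^{3\lambda/2-1/62+\eps})=1+o(1).
\]
By H\"older's inequality, the characters for which one of the three central values is smaller than $1/\log q$ contribute at most $3(\log q)^{-1}\|\cM\|_2\|Z\|_4^2=o(1)$. If there are $\delta(q-1)$ other characters, they contribute at most $\delta^{1/4}\|Z\|_4^3$. Hence $\delta\ge C^{-3}-o(1)$.
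\end{proof}

\begin{remark}
In place of Proposition \ref{fourth}, Zacharias quotes his asymptotic formula for a mollified fourth moment \cite[Theorem 1.2]{Z2}, whose proof uses spectral theory (see also \cite{GWZ}). The argument above applies equally to his mollifier, and then gives exactly the constant of \cite{Z1}. A reader who accepts \cite{Z2} therefore needs only Sections \ref{S2}--\ref{S4} for Theorem \ref{main}. Section \ref{S5} removes the dependence on \cite{Z2}.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{cubic}}
After the functional equation has been applied to all three factors, \eqref{cubicD} requires cancellation in sums of the shape
\[
\sum_{h_0\sim H_0}\sum_{h_1\sim H_1}\sum_{h_2\sim H_2}\bar\omega_1(h_1)\bar\omega_2(h_2)K(\bar\ell h_0h_1h_2),\qquad H_0H_1H_2\approx q,
\]
where $K$ is a twisted Kloosterman sum of rank $3$. Cauchy--Schwarz and completion suffice unless, up to order, $H_0\approx1$ and $H_1\approx H_2\approx q^{1/2}$. To cover this range, \cite{Z1} extends the theory of algebraic twists \cite{FKM1,FKM2} to Eisenstein series of level $q$ with nebentypus. This takes an amplifier, the Kuznetsov formula, the spectral large sieve and a study of symmetry groups of sheaves. In \cite{FKMS}, the corresponding range is covered by deep bounds for bilinear forms with trace functions.

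Our observation is that in this range one should dualise only the first factor. The other two sums then have lengths $q/H_1$ and $q/H_2$, which are still about $q^{1/2}$. But there is now one Gauss sum instead of three, and the kernel becomes $e(a\bar n_1\bar n_2/q)$. For this kernel, Cauchy--Schwarz and the divisor bound save $q^{1/16}$ with \emph{arbitrary} bounded coefficients. This equals the saving obtained by amplification in \cite{Z1}, and the characters $\omega_i$ play no role.

The individual tools are known. The bilinear estimate just mentioned is due to Bourgain and Garaev \cite{BG}, and we include its proof. Sums with the kernel $e(a\bar n_1\bar n_2/q)$ already occur in the work of Friedlander and Iwaniec \cite{FI} on the ternary divisor function, and with character twists in, for example, \cite{W}. Algebraic geometry enters the proof of Theorem \ref{main} only through the two general bounds for complete sums recalled in Section \ref{S2}.

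Section \ref{S6} proves \eqref{cubicf} and Theorem \ref{maincusp}, and is not needed for Theorem \ref{main}. There a short amplification argument remains, and like \cite{Z1} we rely on results from \cite{KMS} and \cite{BFKMMS}.

As usual, $\eps>0$ is arbitrarily small and may be replaced by a bounded multiple of itself from one occurrence to the next. We write $\widehat V(y)=\int V(x)e(-xy)\,dx$.

\section{Background on exponential sums}\label{S2}

We use Weil's bound $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$ for classical Kloosterman sums. We also use the following consequence of Deligne's work, due to Adolphson and Sperber \cite{AS}, Denef and Loeser \cite{DL} and, in this form, Fu \cite[Corollary 0.2]{Fu}.

\begin{theorem}\label{toric}
Let $V\subset\Z^d$ be a finite set spanning $\R^d$, let $\Delta$ be the convex hull of $V\cup\{0\}$, and let $P(x)=\sum_{v\in V}c_vx^v$ with $c_v\in\Fq^\times$. Suppose that, for every face $\tau$ of $\Delta$ not containing $0$, the Laurent polynomial $\sum_{v\in V\cap\tau}c_vx^v$ has no critical point in $(\overline{\mathbf F}{}_q^\times)^d$. Then, for all characters $\psi_1,\dots,\psi_d$ of $\Fq^\times$,
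\[
\Big|\sum_{x\in(\Fq^\times)^d}\psi_1(x_1)\cdots\psi_d(x_d)\,e\Big(\frac{P(x)}q\Big)\Big|\le d!\operatorname{vol}(\Delta)\,q^{d/2}.
\]
\end{theorem}

At a critical point one has $\sum_{v\in V\cap\tau}(c_vx^v)\,v=0$. So, for fixed $V$ and large $q$, the hypothesis holds as soon as each such set $V\cap\tau$ is linearly independent over $\mathbf Q$.

Let $\omega_0,\omega_1,\omega_2$ be arbitrary characters modulo $q$, and let $\eps(\chi)=q^{-1/2}\sum_{x\in\Fq^\times}\chi(x)e(x/q)$. For $I\subset\{0,1,2\}$ and $a\in\Fq^\times$, define
\begin{equation}\label{KI}
K_I(a)=q^{1/2}\,\E_\chi\,\bar\chi(a)\prod_{i\in I}\eps(\chi\omega_i)
=q^{(1-|I|)/2}\sum_{\prod_{i\in I}x_i=a}\ \prod_{i\in I}\omega_i(x_i)e\Big(\frac{x_i}q\Big).
\end{equation}
Thus $K_\emptyset(a)=q^{1/2}\delta_{a=1}$ and $K_{\{0\}}(a)=\omega_0(a)e(a/q)$. Put $K=K_{\{0,1,2\}}$ and $K(0)=0$.

The next lemma is a twisted form of the estimate of Birch and Bombieri in the appendix to \cite{FI}. For an earlier use of Newton polyhedra on their sum, see \cite{CL}.

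\begin{lemma}\label{complete}
We have $K_I\ll1$ for $I\ne\emptyset$. Moreover, for $a,b\in\Fq^\times$ and $h\in\Fq$,
\[
\sum_{x\in\Fq}K(ax)\overline{K(bx)}\,e\Big(\frac{hx}q\Big)=
\begin{cases}O(q^{1/2})&\text{if }h\ne0,\\ q\,\delta_{a=b}+O(1)&\text{if }h=0.\end{cases}
\]
\end{lemma}

\begin{proof}
The first claim is clear if $|I|=1$. If $|I|=d+1\ge2$, apply Theorem \ref{toric} to $x_1+\dots+x_d+a/(x_1\cdots x_d)$. The only linear relation among the exponents is that their sum vanishes, and a face containing all of them contains $0$.

For $h=0$, the sum equals $q\,\E_\chi\,\chi(\bar ab)\prod_i|\eps(\chi\omega_i)|^2$ by \eqref{KI}. The product lies in $[0,1]$ and equals $1$ for all but at most three $\chi$.

For $h\ne0$, the sum is, up to a factor of modulus $q^{-2}$, a sum as in Theorem \ref{toric} with $d=5$ and
\[
P=y_1+y_2+\frac{ax}{y_1y_2}-z_1-z_2-\frac{bx}{z_1z_2}+hx.
\]
Call the exponents $v_1,\dots,v_7$ in this order. They span $\R^5$, and their linear relations are generated by $v_1+v_2+v_3=v_7=v_4+v_5+v_6$. So any dependent subset contains $\{v_1,v_2,v_3\}$ or $\{v_4,v_5,v_6\}$. A face containing either triple contains its barycentre $v_7/3$. This is an interior point of the segment $[0,v_7]$, so the face contains $0$. Theorem \ref{toric} therefore gives the bound $O(q^{5/2-2})$.
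\end{proof}

\section{Bilinear forms}\label{S3}

In this section $a$ is coprime to $q$, and $\alpha_m,\beta_n$ are complex numbers of modulus at most $1$ which vanish at multiples of $q$. We begin with the usual completion bound (compare \cite[Theorem 1.17]{FKM1}).

\begin{lemma}\label{typeII}
For $1\le M\le q$ and $N\ge1$,
\[
\sum_{|m|\le M}\sum_{|n|\le N}\alpha_m\beta_nK(amn)\ll(MN)^{1/2}\big(N+Mq^{1/2}\log q\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the square of the sum is
\[
\ll N\sum_{m,m'}|\alpha_m\alpha_{m'}|\,\Big|\sum_{|n|\le N}K(amn)\overline{K(am'n)}\Big|.
\]
The inner sum is $O(N)$ for the $O(M)$ pairs with $m\equiv m'\pmod q$. For the other pairs it is $O(N/q+q^{1/2}\log q)$, by completion and Lemma \ref{complete}.
\end{proof}

The second bound is contained in \cite[Theorem 9]{BG}. The method is Karatsuba's, and the counting argument goes back to Heath-Brown \cite{HB}.

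\begin{lemma}\label{inverse}
For $q^{1/3}\le M,N\le q^{1+\eps}$,
\[
S:=\sum_{1\le m\le M}\sum_{1\le n\le N}\alpha_m\beta_n\,e\Big(\frac{a\bar m\bar n}q\Big)\ll q^\eps(MN)^{15/16}.
\]
\end{lemma}

\begin{proof}
Collecting congruent terms, we may assume that $M,N\le q$. For $t\in\Fq$, let $r_N(t)$ count the pairs $1\le x,y\le N$ with $\bar x+\bar y\equiv t$. If $t\ne0$, Dirichlet's approximation theorem gives integers $1\le u\le(q/N)^{1/2}$ and $|v|\le(qN)^{1/2}$ with $u\equiv tv$. In particular $q\nmid v$. Each pair then satisfies $uxy-v(x+y)=kq$ with $|k|\le3N^{3/2}q^{-1/2}$, that is,
\[
(ux-v)(uy-v)=v^2+ukq\ne0.
\]
The divisor bound gives $r_N(t)\ll N^{3/2}q^{-1/2+\eps}$. Since $r_N(0)\le N$ and $\sum_tr_N(t)\le N^2$, we obtain
\begin{equation}\label{energy}
\sum_tr_N(t)^2\ll N^{7/2}q^{-1/2+\eps}.
\end{equation}

By Cauchy--Schwarz, there are numbers $\theta_m$ of modulus $1$ such that
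\[
|S|^2\le M\sum_m\theta_m\Big(\sum_n\beta_ne\Big(\frac{a\bar m\bar n}q\Big)\Big)^2\le M\sum_tr_N(t)\Big|\sum_m\theta_me\Big(\frac{at\bar m}q\Big)\Big|.
\]
Repeating this step gives
\[
|S|^4\le(MN)^2\sum_tr_N(t)\Big|\sum_m\theta_me\Big(\frac{at\bar m}q\Big)\Big|^2=(MN)^2\sum_{s,t\in\Fq}A(s)B(t)e\Big(\frac{ast}q\Big)
\]
with $|A|\le r_M$ and $|B|\le r_N$. By Cauchy--Schwarz and Parseval, the last double sum is at most $(q\sum|A|^2\sum|B|^2)^{1/2}$. This is $\ll q^\eps(MN)^{7/4}$ by \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{cubic}: the Dirichlet case}\label{S4}

We prove \eqref{cubicD} with the first factor replaced by $L(\chi\omega_0,\frac12)$, so that the three indices play the same role.

\subsection{Applying Poisson summation to some of the variables}
Choose a smooth function $W$ supported in $[\frac12,2]$ such that $x^{-1/2}=\sum_NN^{-1/2}W(x/N)$ for $x\ge1$, where $N=1,2,4,\dots$. Note that $W(1)=1$. For $\chi\ne1$ we have $L(\chi,\frac12)=\sum_ND_N(\chi)$, where
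\begin{equation}\label{poisson}
D_N(\chi):=\frac1{\sqrt N}\sum_n\chi(n)W\Big(\frac nN\Big)=\frac{\eps(\chi)}{\sqrt H}\sum_{h\ne0}\bar\chi(h)\widehat W\Big(\frac hH\Big),\qquad H=\frac qN,
\end{equation}
by Poisson summation. The terms with $N>q^{1+\eps}$ or $|h|>q^\eps H$ are negligible. This leaves $O(\log^3q)$ sums
\[
\cT=\E^*_\chi\,\chi(\ell)D_{N_0}(\chi\omega_0)D_{N_1}(\chi\omega_1)D_{N_2}(\chi\omega_2).
\]

Let $I\subset\{0,1,2\}$. Use the second expression in \eqref{poisson} for $i\in I$ and the first for $i\notin I$. Accordingly, put $X_i=q/N_i$ for $i\in I$ and $X_i=N_i$ otherwise, and let $X=X_0X_1X_2$. We add the at most three missing characters to the resulting sum, bounding their contribution trivially, and apply \eqref{KI}. This gives
\begin{equation}\label{master}
\cT=\frac1{\sqrt{qX}}\sum_{n_0,n_1,n_2}\alpha_0(n_0)\alpha_1(n_1)\alpha_2(n_2)\,K_I\Big(\bar\ell\prod_{i\in I}n_i\prod_{i\notin I}\bar n_i\Big)+O(X^{1/2}q^{-1+\eps}).
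\end{equation}
Here $q\nmid n_i$ and $|n_i|\le q^\eps X_i$. The coefficient $\alpha_i(n)$ is $\bar\omega_i(n)\widehat W(n/X_i)$ for $i\in I$ and $\omega_i(n)W(n/X_i)$ otherwise.

\subsection{Conclusion}
Write $q/N_i=q^{\nu_i}$, with $-\eps\le\nu_0\le\nu_1\le\nu_2$ by symmetry. Put
\[
\nu=\nu_1+\nu_2,\qquad\sigma=\nu_0+\nu,\qquad\eta=\tfrac1{62}.
\]
There are four cases, one for each size of $I$. In each we assume that the previous cases do not apply. The error term in \eqref{master} is always $O(q^{-\eta+\eps})$.

\smallskip
(a) \emph{Suppose that $\sigma\ge1+2\eta$.} Take $I=\emptyset$, so that $X\le q^{2-2\eta}$. The sum runs over $n=n_0n_1n_2\asymp X$ with $n\ell\equiv1\pmod q$. The solution $n\ell=1$ occurs only when $N_0=N_1=N_2=1$, which belongs to this case, and it gives the main term $\delta_{\ell=1}$. Any other solution has $n\ell>q$ and forces $X\gg q^{1/10}$. These solutions contribute
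\[
\ll q^\eps X^{-1/2}(1+X/q)\ll q^\eps(q^{-1/20}+q^{-\eta}).
\]

(b) \emph{Suppose that $\nu\le1-2\eta$.} Take $I=\{0,1,2\}$. Lemma \ref{typeII}, with $m=n_0$ and $n=n_1n_2$, gives
\begin{equation}\label{caseb}
\cT\ll q^\eps\big(q^{(\nu-1)/2}+q^{\nu_0/2-1/4}\big).
\end{equation}
This is $O(q^{-\eta+\eps})$, because $\nu_0\le\sigma/3<2/5$.

\smallskip
(c) \emph{Suppose that $\nu_2\ge2/3$.} Take $I=\{0,1\}$. The bound $K_I\ll1$ gives
\[
\cT\ll q^\eps(X/q)^{1/2}=q^{\sigma/2-\nu_2+\eps}\le q^{\eta-1/6+\eps}.
\]

(d) \emph{In the remaining case,} take $I=\{0\}$. The kernel is $e(n_0\bar\ell\bar n_1\bar n_2/q)$ times a character, which we absorb into the coefficients. Since $N_1,N_2\ge q^{1/3}$, Lemma \ref{inverse} applies for each $n_0$, and
\[
\cT\ll q^{(\nu_0-1)/2+\eps}(N_1N_2)^{7/16}=q^{\frac\sigma2+\frac38-\frac{15}{16}\nu+\eps}\le q^{\frac{23}8\eta-\frac1{16}+\eps}=q^{-\eta+\eps}.
\]
Here we used $\sigma<1+2\eta$ and $\nu>1-2\eta$. This proves \eqref{cubicD}.\qed

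\section{Proof of Proposition \ref{fourth}}\label{S5}

Since only an upper bound is wanted, we can use the approximate functional equation of a single $L$-function. No variable is then much longer than $q^{1/2}$, and Weil's bound suffices. In this section implied constants may depend on $\lambda$, except those in exponents, which are absolute. All of them are effective.

\subsection{Applying the approximate functional equation}
Put $\cL=\log q$. Call a real function $w$ \emph{tame} if $w(y)=G(\log y/\cL)$, where $G$ is smooth, supported in $[-1,1]$, and $G^{(j)}\ll_j1$ uniformly in $q$. The weight in $\mathbf x(\ell)$ is tame. As in sieve theory (see \cite[Appendix D]{GT}), Fourier inversion gives, for $\beta=0$ or $1$,
\begin{equation}\label{fourier}
w(y)=\int_\R\widetilde w_\beta(t)\,y^{-(\beta+it)/\cL}\,dt,\qquad\widetilde w_\beta(t)\ll_A(1+|t|)^{-A}.
\end{equation}
For $s=(1+it)/\cL$ and $T\ge2+|t|$, we also have
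\begin{equation}\label{mertens}
\sum_p\frac{|p^{-s}-\delta_{p\le q}|}p\ll\log T.
\end{equation}
Indeed, the numerator is $O(T\log p/\cL)$ for $p\le q^{1/T}$, at most $2$ for $q^{1/T}<p\le q$, and equal to $p^{-1/\cL}$ for $p>q$. The claim follows from Mertens' estimates.

By \cite[Theorem 5.3]{IK}, for $\chi\ne1$ and any real $u$,
\[
L(\chi,\half)=\sum_n\frac{\chi(n)}{\sqrt n}V\Big(\frac n{q^{1/2+u}}\Big)+\epsilon_\chi\sum_n\frac{\bar\chi(n)}{\sqrt n}V\Big(\frac n{q^{1/2-u}}\Big).
\]
Here $|\epsilon_\chi|=1$, and $V$ is real, bounded, of rapid decay, and depends only on the parity of $\chi$. Average over $u$ against an even smooth probability density $\phi$ supported in $[-\lambda,\lambda]$. The two sums become complex conjugates, with weight $G(\log n/\cL)$, where
\[
G(v)=\int\phi(u)V(q^{v-1/2-u})\,du.
\]
This is the convolution of $\phi$ with a bounded function, so all its derivatives are bounded. The terms with $n\ge q^{1/2+2\lambda}$ are negligible. By a smooth partition of unity in $v$ and positivity, it suffices to prove that
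\[
\mathscr M:=\E^*_\chi\Big|\cM(\chi)\sum_n\chi(n)g(n)\Big|^4\ll1,\qquad g(y)=y^{-1/2}w(y),
\]
for tame $w$ supported either in $(0,q^{1/2-2\lambda}]$ or in $[q^{1/2-3\lambda},q^{1/2+3\lambda}]$. We set $g(y)=0$ for $y\le0$.

Let $\xi=\mathbf x*\mathbf x$ be the Dirichlet convolution, which is supported on $a\le q^{2\lambda}$, and put
\[
z(n)=\sum_{am_1m_2=n}\frac{\xi(a)}{\sqrt a}g(m_1)g(m_2),\qquad R(h)=\sum_nz(n)z(n+h).
\]
Since $z$ is real and vanishes at multiples of $q$, orthogonality gives
\begin{equation}\label{expand}
\mathscr M=R(0)+2\sum_{k\ge1}R(kq)-\frac1{q-1}\Big(\sum_nz(n)\Big)^2.
\end{equation}

\subsection{The diagonal term}
Apply \eqref{fourier} with $\beta=1$ to the four weights in $z(n)$. This expresses $\sqrt n\,z(n)$ as an integral over $(t_1,\dots,t_4)$, against a rapidly decaying function, of
\[
u(n)=\sum_{m_1m_2\ell_1\ell_2=n}\frac{\mu(\ell_1)\mu(\ell_2)}{m_1^{s_1}m_2^{s_2}\ell_1^{s_3}\ell_2^{s_4}},\qquad s_j=\frac{1+it_j}\cL.
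\]
The function $u$ is multiplicative, $|u|\le\tau_4$, and $u(p)=p^{-s_1}+p^{-s_2}-p^{-s_3}-p^{-s_4}$. With $T=2+\sum|t_j|$, we deduce from \eqref{mertens} that
\[
\sum_n\frac{|u(n)|^2}n\ll\exp\Big(4\sum_p\frac{|u(p)|}p\Big)\ll T^{O(1)}.
\]
Minkowski's inequality gives $R(0)\ll1$. This settles the first type of $w$, for which $z$ is supported on $n<q$.

\subsection{The off-diagonal terms}
Now let $w$ be of the second type, so that $z$ is supported on $n\le q^{1+8\lambda}$. Write $A\preccurlyeq B$ for $A\ll q^{O(\lambda)}B$. Thus $g^{(j)}\preccurlyeq q^{-1/4-j/2}$ for $j\le3$. Define
\[
g_a(y)=\int g(x)g\Big(\frac y{ax}\Big)\frac{dx}{ax},\qquad
\rho_c(y)=\sum_a\frac{\xi(a)}{\sqrt a}(a,c)g_a(y),\qquad
\Phi_c(t)=\int\rho_c(y)\rho_c(y+tq)\,dy.
\]
The function $\rho_c$ is supported in $[1,q^{1+8\lambda}]$. The next lemma is an additive divisor estimate of classical type (compare \cite{DFI}).

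\begin{lemma}\label{shifted}
For $1\le k\le q^{8\lambda}$,
\[
R(kq)=\sum_{c<q}\frac{S(k,0;c)}{c^2}\Phi_c(k)+O(q^{-1/4+O(\lambda)}).
\]
\end{lemma}

\begin{proof}
Put $h=kq$. Eliminating $n'$ from the equation $am_1m_2-bnn'=h$, we get
\[
R(h)=\sum_{a,b}\frac{\xi(a)\xi(b)}{\sqrt{ab}}\sum_ng(n)\sum_{am_1m_2\equiv h\,(bn)}\Psi_n(m_1,m_2),
\]
where $\Psi_n(x_1,x_2)=g(x_1)g(x_2)g\big((ax_1x_2-h)/(bn)\big)$. Three integrations by parts give $\widehat\Psi_n(\mathbf y)\preccurlyeq q^{1/4}(q^{1/2}|\mathbf y|)^{-3}$.

We detect the congruence by $\frac1{bn}\sum_{c\mid bn}\sum_{t}e(t(am_1m_2-h)/c)$, where $t$ runs over the units modulo $c$. Write $a/c=a'/c'$ in lowest terms and apply Poisson summation to $m_1,m_2$ modulo $c'$. Since
\[
\sum_{x_1,x_2\,(c')}e\Big(\frac{ta'x_1x_2+j_1x_1+j_2x_2}{c'}\Big)=c'\,e\Big(-\frac{j_1j_2\overline{ta'}}{c'}\Big),
\]
the sum over $m_1,m_2$ equals
\[
\frac1{bn}\sum_{c\mid bn}\frac1{c'}\sum_{\mathbf j\in\Z^2}\widehat\Psi_n\Big(\frac{\mathbf j}{c'}\Big)S\big(h,(a,c)\overline{a'}j_1j_2;c\big),
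\]
where $\overline{a'}$ is an inverse modulo $c'$. We have $c\le bn<q$, so $(h,c)\le k$. By Weil's bound, the terms with $\mathbf j\ne0$ are
\[
\preccurlyeq(bn)^{-1}q^{-5/4}\sum_{c\mid bn}c^{5/2}\preccurlyeq q^{-1/2}.
\]
They contribute $\preccurlyeq q^{-1/4}$ to $R(h)$.

For fixed $a,b$, the terms with $\mathbf j=0$, summed over $n$ against $g(n)$, give
\[
\sum_{c<q}\frac{(a,c)}cS(k,0;c)\sum_{n:\ c\mid bn}U(n),\qquad U(x)=\frac{g(x)}{bx}\widehat\Psi_x(0).
\]
The inner sum is $\frac{(b,c)}c\int U+O(\int|U'|)$. We have $\int|U'|\preccurlyeq q^{-1/2}$ and $|S(k,0;c)|\le k$, so the total error is $\preccurlyeq q^{-1/2}$. Finally $\int U=\int g_a(y)g_b(y-h)\,dy$, and summing over $a,b$ proves the lemma.
\end{proof}

\subsection{Conclusion}
Comparing $\sum g(n)$ with $\int g$ shows that $\sum z(n)-\int\rho_1\preccurlyeq1$. Also $\int\rho_1\preccurlyeq q^{1/2}$. For small $\lambda$, it follows that
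\[
\frac1{q-1}\Big(\sum_nz(n)\Big)^2=\frac1q\Big(\int\rho_1\Big)^2+o(1)=2\int_0^\infty\Phi_1(t)\,dt+o(1).
\]
The partial sums of the Ramanujan sums satisfy
\[
\Big|\sum_{1\le k\le t}S(k,0;c)-\delta_{c=1}t\Big|=\Big|\sum_{d\mid c}\mu\Big(\frac cd\Big)d\,\Big\{\frac td\Big\}\Big|\le\sigma_1(c):=\sum_{d\mid c}d.
\]
So \eqref{expand}, Lemma \ref{shifted} and partial summation in $k$ give, for small $\lambda$,
\begin{equation}\label{variation}
\mathscr M\ll1+\sum_{c<q}\frac{\sigma_1(c)}{c^2}\int_0^\infty|\Phi_c'(t)|\,dt.
\end{equation}
Next, we have
\[
\rho_c(y)=\frac1{\sqrt y}\int w(x)Q_c\Big(\frac yx\Big)\frac{dx}x,\qquad Q_c(v)=\sum_a\xi(a)\frac{(a,c)}aw\Big(\frac va\Big).
\]
Let $B_c=\sup_v(|Q_c(v)|+|vQ_c'(v)|)$. Then $|\rho_c(y)|+|y\rho_c'(y)|\ll\cL B_cy^{-1/2}$, and hence
\[
\int_0^\infty|\Phi_c'(t)|\,dt\le\int_1^{q^2}|\rho_c(y)|\int_y^\infty|\rho_c'(v)|\,dv\,dy\ll\cL^3B_c^2.
\]
It remains to show that $\sum_{c<q}\sigma_1(c)c^{-2}B_c^2\ll\cL^{-3}$.

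Apply \eqref{fourier} with $\beta=1$ to the two weights in $\xi$, and with $\beta=0$ to $w$. With $T=2+|t_1|+|t_2|+|t_3|$ and $s_j=(1+it_j-it_3)/\cL$, this gives $B_c\ll_A\int_{\R^3}T^{-A}|E_c|\,d\mathbf t$, where
\[
E_c=\sum_{\ell_1,\ell_2}\frac{\mu(\ell_1)\mu(\ell_2)(\ell_1\ell_2,c)}{\ell_1^{1+s_1}\ell_2^{1+s_2}}=\frac{\gamma(c)}{\zeta(1+s_1)\zeta(1+s_2)}.
\]
Here $\gamma$ is the multiplicative function with
\[
\gamma(p^j)=\frac{1-p^{-s_1}-p^{-s_2}+(p^2,p^j)p^{-2-s_1-s_2}}{(1-p^{-1-s_1})(1-p^{-1-s_2})}\ll1.
\]
In particular $|\gamma(p)|^2=1+O(|p^{-s_1}-1|+|p^{-s_2}-1|+1/p)$. Now \eqref{mertens} gives $|\zeta(1+s_j)|^{-1}\ll T^{O(1)}\cL^{-1}$ and
\[
\sum_{c<q}\frac{\sigma_1(c)}{c^2}|\gamma(c)|^2\ll\exp\Big(\sum_{p<q}\frac{|\gamma(p)|^2}p\Big)\ll T^{O(1)}\cL.
\]
Thus $\sum_{c<q}\sigma_1(c)c^{-2}|E_c|^2\ll T^{O(1)}\cL^{-3}$. Minkowski's inequality gives the required bound for the $B_c$, and \eqref{variation} yields $\mathscr M\ll1$. This proves Proposition \ref{fourth} and completes the proof of Theorem \ref{main}.\qed

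\section{The cuspidal case}\label{S6}

Let $\lambda_f(n)$ be the Hecke eigenvalues of $f$. Let $t_f$ be $2$ plus the weight, or $2$ plus the modulus of the spectral parameter. If $t_f>q^\eps$, then \eqref{cubicf} follows from the convexity bound, with implied constant $t_f^{O(1/\eps)}$. We therefore assume that $t_f\le q^\eps$.

All $\omega_i$ are now trivial, so $K_I$ is the normalised Kloosterman sum $\Kl_{|I|}$. We quote two estimates. By \cite[Corollary 1.6 and \S3]{FKM3}, for $\gamma\ne1$ in $\mathrm{PGL}_2(\Fq)$,
\begin{equation}\label{corr}
\sum_{x,\,\gamma x\,\in\,\Fq^\times}\Kl_2(x)\Kl_2(\gamma x)\ll q^{1/2}.
\end{equation}
By \cite[Theorem 1.3]{KMS}, for $1\le M,N\le q^{2/3}$, $|\alpha_m|\le1$ and $q\nmid a$,
\begin{equation}\label{kms}
\sum_{m\le M}\alpha_m\sum_{n\le N}\Kl_3(amn)\ll q^{1/4+\eps}M^{5/6}N^{7/12}.
\end{equation}
That theorem assumes $M\le N^2$, but \eqref{kms} is trivial otherwise.

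\subsection{A substitute for Lemma \ref{inverse}}
The next lemma is an algebraic twist estimate in the sense of \cite{FKM2}. The same saving $q^{1/12}$ at level $q$ was obtained in much greater generality by Nadarajan \cite{N}, from an amplified relative trace formula. We use the same principle, with Iwaniec's amplifier, but need only Cauchy--Schwarz and unfolding.

\begin{lemma}\label{twist}
For $q^{9/10}\le N\le q^{11/10}$ and $q\nmid b$,
\[
S:=\sum_{q\nmid n}\lambda_f(n)e\Big(\frac{b\bar n}q\Big)W\Big(\frac nN\Big)\ll N^{1/2}q^{5/12+\eps}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\Gamma_0(q)$ in $\mathbf G=\mathrm{PGL}_2^+(\R)$, and put $p_{x,y}=\mat yx01$. Lift $f$ to a function $\varphi$ on $\Gamma\backslash\mathbf G$, normalised so that
\[
\varphi(p_{x,y})=\sum_{n\ne0}\frac{\lambda_f(|n|)}{\sqrt{|n|}}\cW(ny)e(nx),\qquad\int_0^\infty\cW(y)^2\frac{dy}y=1.
\]
For $y>0$, $\cW(y)$ is a real multiple of $y^{k/2}e^{-2\pi y}$ or of $y^{1/2}K_{it}(2\pi y)$. Mellin inversion and Stirling's formula give
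\begin{equation}\label{whittaker}
y^j\cW^{(j)}(y)\ll_jt_f^{O(j+1)}|y|^{1/4}(1+|y|)^{-2}.
\end{equation}
By Rankin--Selberg theory, the norm in $L^2(\Gamma\backslash\mathbf G)$ satisfies $\|\varphi\|^2\ll qL(\mathrm{Sym}^2f,1)\ll q^{1+\eps}$.

\emph{Reduction to a mean square.} Put $\kappa(a)=q^{-1/2}S(-a,b;q)$, which is real and equals $\Kl_2(-ab)$ for $q\nmid a$. Put also $\beta_a=\mat1a0q$, $Y=q/N$ and $\Theta(g)=\sum_{a=1}^q\kappa(a)\varphi(\beta_ag)$. Then
\[
\Theta(p_{Yx,Yy})=\sqrt q\sum_{q\nmid n}\frac{\lambda_f(|n|)}{\sqrt{|n|}}e\Big(\frac{b\bar n}q\Big)\cW\Big(\frac{ny}N\Big)e\Big(\frac{nx}N\Big).
\]
Let $R$ be a large fixed power of $q^\eps$. By \eqref{whittaker}, $\Lambda(u):=\int_{1/R}^R\cW(uy)^2\,dy/y\ge\frac12$ for $u\in[\frac12,2]$. With $V_y(u)=\sqrt u\,W(u)\cW(uy)/\Lambda(u)$, Fourier inversion gives
\[
\sqrt Y\,S=\int_{1/R}^R\int_\R\widehat V_y(x)\,\Theta(p_{Yx,Yy})\,dx\,\frac{dy}y.
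\]
By \eqref{whittaker} again, $\widehat V_y\ll q^\eps$ and the range $|x|>R$ is negligible. Let $\Omega$ be the set of all $p_{Yx,Yy}k$ with $|x|\le R$, $1/R\le y\le R$ and $k\in\mathrm{SO}_2$, and let $J=\int_\Omega|\Theta|^2$. Since $|\Theta|$ is right $\mathrm{SO}_2$-invariant, we get $Y|S|^2\ll q^\eps(J+1)$. It thus suffices to prove that $J\ll q^{11/6+\eps}$.

\emph{Unfolding.} Put $\psi=\Theta\mathbf 1_\Omega$ and $\Xi(g)=\sum_{\gamma\in\Gamma}\sum_a\kappa(a)\psi(\beta_a^{-1}\gamma g)$, so that $\langle\varphi,\Xi\rangle=J$. For $l\le q^{2/3}$, the normalised Hecke operator $T_l$ is self-adjoint. It is defined by the integral matrices $\gamma$ of determinant $l$ whose lower left entry is divisible by $q$. As $\gamma$ runs over these, $\beta_a^{-1}\gamma\beta_{a'}$ runs over the integral matrices $\delta=\mat rstu$ of determinant $l$ with $a'(ta+r)\equiv ua+s\pmod q$. Therefore
\[
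\langle T_l\Xi,\Xi\rangle=\frac1{\sqrt l}\sum_{\delta\bmod\pm1}\Big(\sum_{a'(ta+r)\equiv ua+s}\kappa(a)\kappa(a')\Big)\int_{\mathbf G}\psi(\delta g)\overline{\psi(g)}\,dg.
\]
The integral has modulus at most $J$. It vanishes unless $\delta\in\Omega\Omega^{-1}$, which forces $r,\,u,\,s/Y,\,tY\ll q^\eps\sqrt l$. By the divisor bound, there are $O(q^\eps l)$ such $\delta$ with $st\ne0$ and $O(q^{1/10+\eps}\sqrt l)$ with $st=0$. Their entries are smaller than $q/2$, so only scalar $\delta$ are scalar modulo $q$. The sum over $a,a'$ is $O(q)$ for scalar $\delta$, and $O(q^{1/2})$ otherwise by \eqref{corr}. Hence
\begin{equation}\label{hecke}
\langle T_l\Xi,\Xi\rangle\ll q^\eps J\big(ql^{-1/2}\delta_{l=\square}+q^{5/6}\big).
\end{equation}

\emph{Amplification.} Let $P=q^{1/6}$ and $A=\sum_{p\le P}(\lambda_f(p)T_p-T_{p^2})$. Then $A\varphi=\pi(P)\varphi$. The Hecke relations give $A^2=\sum_{l\le P^4}y_lT_l$ with $\sum|y_l|\ll P^2$, $y_1\ll P$, and $y_l\ll1$ for $l>1$. So \eqref{hecke} yields $\|A\Xi\|^2\ll q^{7/6+\eps}J$, and
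\[
\pi(P)^2J^2=|\langle\varphi,A\Xi\rangle|^2\le\|\varphi\|^2\|A\Xi\|^2\ll q^{13/6+\eps}J.
\]
This gives $J\ll q^{11/6+\eps}$.
\end{proof}

\subsection{Proof of \eqref{cubicf}}
For $\chi\ne1$, the function $L(f\otimes\chi,s)$ is entire, and Mellin inversion gives $L(f\otimes\chi,\frac12)=\sum_ND^f_N(\chi)$, where
\[
D_N^f(\chi):=\frac1{\sqrt N}\sum_n\lambda_f(n)\chi(n)W\Big(\frac nN\Big)=\frac{\eps(\chi)^2}{\sqrt H}\sum_{h\ne0}\lambda_f(|h|)\bar\chi(h)\check W\Big(\frac hH\Big),\qquad H=\frac{q^2}N.
\]
The second equality is the Voronoi formula to modulus $q$ \cite[Appendix A]{KMV}, applied after expanding $\chi$ in additive characters. The Hankel transform $\check W(x)$ is $O(q^\eps)$ for $|x|\ge q^{-2}$, and decays rapidly for $|x|>q^\eps$.

Thus $D_N^f$ takes the place of $D_{N_1}D_{N_2}$ in Section \ref{S4}. Formula \eqref{master} holds with a single variable in place of $n_1n_2$, provided that $I$ contains both or neither of $1$ and $2$. Write $q/N_0=q^{\nu_0}$, $H=q^\nu$, $\sigma=\nu_0+\nu$ and $\eta=1/52$. Case (a) treats $\sigma\ge1+2\eta$ and produces the main term. For $\sigma<1+2\eta$ there are four possibilities.
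\begin{itemize}
\item If $\nu>1-2\eta$, then $\nu_0<4\eta$. Take $I=\{0\}$. Lemma \ref{twist} gives $\cT\ll q^{\nu_0/2-1/12+\eps}\ll q^{-\eta}$.
\item If $\nu\le1-2\eta$ and $\nu_0\le\frac12-2\eta$, then \eqref{caseb} gives $\cT\ll q^{-\eta+\eps}$.
\item If $\nu_0\ge\nu+2\eta$, take $I=\{1,2\}$. Then $\cT\ll q^{(\nu-\nu_0)/2+\eps}\le q^{-\eta+\eps}$.
\item Otherwise $\frac12-2\eta<\nu_0<\frac12+2\eta$ and $\nu<\frac12+4\eta$. Take $I=\{0,1,2\}$, separate the signs of the variables, and remove $\widehat W$ by partial summation. Then \eqref{kms} gives
\[
\cT\ll q^{-\frac14+\frac\sigma3-\frac{\nu_0}4+\eps}\le q^{\frac76\eta-\frac1{24}+\eps}=q^{-\eta+\eps}.
\]
\end{itemize}
This completes the proof of Theorem \ref{cubic}.\qed

\subsection{Proof of Theorem \ref{maincusp}}
We again follow \cite{Z1}. Let $\mu_f$ be the Dirichlet inverse of $\lambda_f$, fix $0<\lambda'<1/360$, and put
\[
\cM_f(\chi)=\sum_{\ell\le q^{\lambda'}}\frac{\mu_f(\ell)\chi(\ell)}{\sqrt\ell}\Big(1-\frac{\log\ell}{\lambda'\log q}\Big),\qquad Z_f(\chi)=L(f\otimes\chi,\half)\cM_f(\chi).
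\]
By \cite[Chapter 6]{BFKMMS}, we have $\|\cM_f\|_2^2\ll_f\log q$ and $\|Z_f\|_2^2\le C'+o(1)$, with an explicit $C'$ depending only on $\lambda'$. By \eqref{cubicf}, $\E_\chi^*Z_f(\chi)Z(\chi)=1+o(1)$. The characters violating one of the two inequalities contribute at most
\[
(\log q)^{-1}\|\cM\|_2\|Z_f\|_2+(\log q)^{-2}\|\cM_f\|_2\|Z\|_2=o(1).
\]
If there are $\delta(q-1)$ other characters, they contribute at most $\delta^{1/4}\|Z\|_4\|Z_f\|_2$. Hence $\delta\ge C^{-1}C'^{-2}-o(1)$.\qed

\end{document}
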